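\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}[lemma]{Definition}
\newtheorem{theorem}{Theorem}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\al}{\alpha}
\newcommand{\ual}{\underline{\alpha}}
\newcommand{\Om}{\Omega}
\newcommand{\cM}{\mathcal M}

\title{The number of champions of Kalm\'ar's arithmetic function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $K(n)$ be the number of ways of writing $n$ as an ordered product of
integers greater than $1$, and let $Q(X)$ count the integers up to $X$ at
which $K$ sets a record. Del\'eglise, Hernane and Nicolas proved that
$(\log X)^{1.07}\le Q(X)\le\exp((\log X)^{0.395})$ for large $X$. We show that
\[
(\log X)^{2-o(1)}\le Q(X)\le \exp\big(O((\log\log X)^{11})\big),
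\]
and that all these records can be listed in time
$\exp(O((\log\log X)^{11}))$.

The upper bound rests on writing $K$ as an average of multiplicative
functions. Strict convexity in this average, together with a lemma on equal
sums of powers, limits the number of prime powers whose presence in a
record can be prescribed independently.
\end{abstract}

\noindent{\bf Keywords:} Kalm\'ar's function, ordered factorizations,
champion numbers, equal sums of powers, Sauer--Shelah lemma.
\medskip

\noindent{\bf 2020 Mathematics Subject Classification:} 11A25, 11N37,
11N56, 11Y70.

\section{Introduction}

For $r\ge1$, write $\tau_r(n)$ for the number of $r$-tuples of positive
integers with product $n$. If $n=q_1^{\al_1}\cdots q_k^{\al_k}$ with
distinct primes $q_i$, then
\begin{equation}\label{tau}
\tau_r(n)=\prod_{i=1}^k\prod_{j=1}^{\al_i}\frac{r+j-1}{j}.
\end{equation}
Kalm\'ar's function $K(n)$ counts the tuples of any length, with entries at
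least $2$, whose product is $n$. For instance $K(1)=1$ and $K(18)=8$. One has
(cf.\ \cite[\S1]{DHN})
\begin{equation}\label{Ktau}
K(n)=\sum_{r\ge1}2^{-r-1}\tau_r(n)\qquad(n\ge2).
\end{equation}
Kalm\'ar \cite{Kal} showed that $\sum_{n\le x}K(n)$ is asymptotic to a
multiple of $x^\rho$, where $\rho=1.728\dots$ satisfies $\zeta(\rho)=2$.
Large values of $K$ were then studied by Hille \cite{Hil}, Erd\H os
\cite{Er41}, Evans \cite{Ev}, Klazar and Luca \cite{KL}, and Del\'eglise,
Hernane and Nicolas \cite{DHN}.

An integer $N$ is a \emph{champion} of a function $f$ if $f(n)<f(N)$ for
all $n<N$. The champions of $\tau_2$ are Ramanujan's highly composite
numbers \cite{Ram}. Erd\H os \cite{Er44} proved that there are at least
$(\log X)^{1+c}$ of them up to $X$, for some $c>0$, and Nicolas \cite{Ni71}
bounded their number above by a power of $\log X$. Both proofs use the
multiplicativity of $\tau_2$, through the superior highly composite
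numbers.

The function $K$ is not multiplicative. Canfield, Erd\H os and Pomerance
\cite{CEP} asked for a description of its champions. Their exponents and
their number of prime factors were estimated in \cite{DHN}, following the
work of Hernane and Nicolas \cite{HN} on ordered factorizations into
primes; see \cite{BHT} for an extension. The number $Q(X)$ of
$K$-champions up to $X$ was left between two distant bounds
\cite[Th.~7]{DHN}:
\begin{equation}\label{old}
(\log X)^{1.07}\le Q(X)\le\exp\big(O((\log X)^{\delta/2})\big),
\qquad \delta=\frac{1+1/\rho}{2}=0.789\dots
\end{equation}
We know of no published improvement. Our aim is to prove that, for large $X$,
\begin{equation}\label{new}
(\log X)^2e^{-16\sqrt{\log\log X}}\le Q(X)\le
\exp\big(O((\log\log X)^{11})\big).
\end{equation}
Thus $Q(X)$ is at most quasi-polynomial in $\log X$, and $\log\log Q(X)$ has
the order of $\log\log\log X$. This falls short of the full analogue of
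Nicolas's theorem, $Q(X)\le(\log X)^{O(1)}$, which we have not been able to
prove.

The idea of the upper bound is as follows. Suppose that, among some
champions, we could prescribe freely which of $J$ given prime powers divide
$N$. Then any exchange of some of these prime powers for others could be
carried out in either direction. For a multiplicative function the two
directions have opposite effects. For the average \eqref{Ktau}, we find an
exchange which increases $K$ in \emph{both} directions, as soon as $J$
exceeds a constant times $(\log\log X)^6$. One of the two directions makes
the integer smaller, which is impossible for a champion.

In Section 2 we regard the terms of \eqref{Ktau} as a probability
distribution, and approximate it by a member of a small family. The
exchange is constructed in Section 3 (Theorem \ref{thex}). Section 4 is
devoted to the champions. Theorem \ref{thstable} counts a family of
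exponent vectors which contains theirs, and Theorem \ref{thgap} bounds the
ratio of two consecutive champions. Theorem \ref{thQ} is \eqref{new}, and
Theorem \ref{thalg} gives an algorithm for tabulating the champions.

\paragraph{Notation}
\begin{enumerate}
\item $p_i$ is the $i$th prime. $\Om(n)$ and $\omega(n)$ count the prime
factors of $n$ with and without multiplicity. Implied constants are
absolute.
\item The letter $\Om$ alone denotes an integer larger than a suitable
absolute constant. We attach to it the integers
$\ell=\lceil\log\Om/\log2\rceil$, $W=\lfloor\Om^{2/3}\rfloor$ and
\[
D=1000\,\ell^4,\quad d=3D,\quad M=3d\ell,\quad T=10\,d\ell^2,\quad J=3T.
\]
Thus $T$ and $J$ have the order of $\ell^6$, and
\begin{equation}\label{param}
e^{\ell/2}\le\Om\le e^\ell/5,\qquad M\le W,\qquad
J=90D\ell^2\le\Big(\frac{D}{3\ell}\Big)^2 .
\end{equation}
\item For a positive rational $x=\prod p^{e_p}$ we put $\|x\|=\sum|e_p|$.
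\end{enumerate}

\section{The distribution attached to an integer}

\subsection{The distribution $\mu_n$}

\begin{definition}
For $n\ge2$ and $r\ge1$, put $\mu_n(r)=2^{-r-1}\tau_r(n)/K(n)$.
\end{definition}

By \eqref{Ktau}, $\mu_n$ is a probability distribution, and
\begin{equation}\label{ratio}
\frac{K(n')}{K(n)}\ge\sum_{r\ge1}\mu_n(r)\frac{\tau_r(n')}{\tau_r(n)}
\qquad(n'\ge1),
\end{equation}
with equality when $n'\ge2$.

\begin{lemma}\label{conc}
If $\Om(n)=\Om$, there is an integer $r_0\in[\Om,\frac32\Om+1]$ such that
\[
\sum_{|r-r_0|>W}\mu_n(r)\le\exp(-\Om^{1/4}),\qquad
\mu_n(r_0+h)\ge\frac{2^{-h}}{\Om}\quad(h\ge0).
\]
\end{lemma}

\begin{proof}
Let $\al_1,\dots,\al_k$ be the exponents of $n$. By \eqref{tau},
\[
\frac{\mu_n(r+1)}{\mu_n(r)}=e^{\psi(r)},\qquad
\psi(x)=\sum_{i=1}^k\log\Big(1+\frac{\al_i}{x}\Big)-\log2 .
\]
The function $\psi$ decreases, $\psi(\Om)\ge0$, and
$\psi(\frac32\Om)\le\frac23-\log2<0$. Let $c$ be its zero, which is the
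parameter introduced by Evans \cite{Ev}. Then $\mu_n$ increases up to
$r_0=\lceil c\rceil$ and does not increase afterwards. For $0<x\le2\Om$,
\[
-\psi'(x)=\sum_i\frac{\al_i}{x(x+\al_i)}\ge\frac1{6\Om}.
\]
Hence $|\psi(r)|\ge W/(13\Om)$ whenever $|r-r_0|\ge W/2$. If $|r-r_0|>W$,
this applies to at least a third of the steps from $r_0$ to $r$, so
\[
\mu_n(r)\le\exp\big(-|r-r_0|\,W/(39\Om)\big).
\]
Summation gives the first inequality. It follows that
$\mu_n(r_0)\ge1/(4W+2)\ge1/\Om$, and the second inequality results from
$\psi\ge-\log2$.
\end{proof}

\subsection{Approximation of $\mu_n$}

\begin{lemma}\label{models}
There is a family $\cM_\Om$ of at most $\exp(O(\ell^{11}))$ probability
distributions on $\{1,\dots,2\Om\}$, with rational values, having the
following properties.
\begin{enumerate}
\item For each $\nu\in\cM_\Om$ there is an integer
$r_0\in[\Om,\frac32\Om+1]$ with
\begin{equation}\label{numin}
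\nu(r_0+h)\ge 2^{-h-1}/\Om\qquad(0\le h\le M).
\end{equation}
\item For each $n$ with $\Om(n)=\Om$ there is $\nu\in\cM_\Om$ with
\begin{equation}\label{munu}
\mu_n(r)\ge(1-e^{-T})\,\nu(r)\qquad\text{for all }r.
\end{equation}
\item The family can be computed in $\exp(O(\ell^{11}))$ bit operations,
and each member occupies $\Om^{O(1)}$ bits.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $n$ and $r_0$ be as in Lemma \ref{conc}. For $|h|\le W$, expanding the
logarithm of \eqref{tau} gives
\begin{equation}\label{series}
\frac{\mu_n(r_0+h)}{\mu_n(r_0)}
=2^{-h}\exp\Big(\sum_{m\ge1}\frac{(-1)^{m-1}}{m}\,s_m
\Big(\frac h\Om\Big)^m\Big),
\end{equation}
where
\[
s_m=\sum_{i=1}^k\sum_{j=1}^{\al_i}\Big(\frac{\Om}{r_0+j-1}\Big)^m\in[0,\Om].
\]
Put $I=18T/\ell$. As $|h|/\Om\le\Om^{-1/3}$, the terms with $m>I$ contribute
at most $\Om^{1-I/3}\le\Om e^{-3T}\le e^{-2T}$. Rounding $s_1,\dots,s_I$
down to multiples of $8^{-T}$ changes the sum by at most $e^{-2T}$ more.

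Now take any integer $r_0\in[\Om,\frac32\Om+1]$ and any multiples
$s_1,\dots,s_I$ of $8^{-T}$ in $[0,\Om]$, and put $s_m=0$ for $m>I$. For
$|h|\le W$, compute a rational approximation to the right side of
\eqref{series} with relative error at most $e^{-2T}$. Divide these numbers
by their sum, to obtain a distribution $\nu$ supported on
$[r_0-W,r_0+W]$. Let $\cM_\Om$ consist of the distributions so obtained
which satisfy \eqref{numin}.

There are at most $\Om(8^T\Om+1)^I=\exp(O(\ell^{11}))$ choices. Each is
handled in time $\Om^{O(1)}$, since the argument of the exponential is
$O(\Om)$. Finally, for the choice which comes from $n$, Lemma \ref{conc}
and the estimates above give $\nu(r)=\mu_n(r)(1+O(e^{-2T}))$ for
$|r-r_0|\le W$. This $\nu$ satisfies both \eqref{numin} and \eqref{munu}.
\end{proof}

\section{A problem of moments}

For $u=(u_1,\dots,u_\Om)\in\{-1,0,1\}^\Om$ we put
\begin{equation}\label{deff}
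f_u(r)=\sum_{j=1}^{\Om}u_j\log\frac{r+j-1}{j}.
\end{equation}
We seek $u$, with support in a given set, such that the mean of $f_u$
is much smaller than its variance.

\subsection{Equal sums of powers}

\begin{definition}
The vector $u$ is \emph{balanced} if $\sum_j u_jj^m=0$ for $0\le m<d$.
\end{definition}

The proof of the next lemma combines three known devices: the cyclotomic
factors forced by a zero of high order at $1$ (cf.\ Boyd \cite{Boyd}), the
count of prime divisors of differences in Gallagher's larger sieve
\cite{Gal}, and the trace bound for the rank of a matrix (cf.\ Alon
\cite{Alon}).

\begin{lemma}\label{rank}
Every set $E$ of $J$ integers in $[1,\Om]$ has a subset $E'$, with
$|E'|\ge J/2$, which supports no nonzero balanced vector.
\end{lemma}

\begin{proof}
Let $u$ be balanced and supported on $E$. Then $U(x)=\sum u_jx^j$ is
divisible by $(x-1)^d$ in $\mathbb Z[x]$. Let $q\in(D/2,D]$ be a prime and
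$\xi$ a primitive $q$th root of unity. The norm of $U(\xi)$ is an integer
divisible by $q^d$, and its absolute value is at most
\[
J^{q-1}\le D^{2D}<(D/2)^{3D}\le q^d .
\]
So $U(\xi)=0$. As $U(1)=0$ also, $x^q-1$ divides $U$, that is,
\begin{equation}\label{classes}
\sum_{j\equiv b\ (\mathrm{mod}\ q)}u_j=0\qquad\text{for every }b .
\end{equation}

For $j,j'\in E$, let $A_{jj'}$ be the number of primes $q\in(D/2,D]$
dividing $j-j'$. Summing \eqref{classes} over $q$ shows that $u$ lies in
the kernel of the real symmetric matrix $A$. Its diagonal entries equal
\[
P=\pi(D)-\pi(D/2)\ge\frac{D}{3\log(D/2)},
\]
by the prime number theorem. Since $|j-j'|<e^\ell$, the other entries are
at most
\[
\frac{\ell}{\log(D/2)}\le\frac{3\ell P}{D}\le\frac P{\sqrt J},
\]
where we used \eqref{param}. Thus $\operatorname{tr}A=JP$ and
$\operatorname{tr}A^2\le2JP^2$. The Cauchy--Schwarz inequality for the
nonzero eigenvalues gives
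$\operatorname{rank}A\ge(\operatorname{tr}A)^2/\operatorname{tr}A^2\ge J/2$.
Take for $E'$ the indices of a maximal set of independent columns.
\end{proof}

\subsection{Oscillation of $f_u$}

\begin{lemma}\label{osc}
Suppose that $u$ is not balanced, and let $r_0\in[\Om,\frac32\Om+1]$ be an
integer. There is an integer $h$, $0\le h<M$, such that
\[
|f_u(r_0+h+1)-f_u(r_0+h)|\ge2e^{-4d\ell^2}.
\]
\end{lemma}

\begin{proof}
Let $\Phi(x)=u_j$ for $(j-1)/\Om<x\le j/\Om$, and put
\[
G(w)=\int_0^1\frac{\Phi(x)}{1+wx}\,dx,\qquad
w_h=\frac{\Om}{r_0+h}\quad(0\le h<M).
\]
The points $w_h$ lie in $[\frac12,1]$ and are at least $1/(4\Om)$ apart.
Direct integration gives
\begin{equation}\label{diff}
f_u(r_0+h+1)-f_u(r_0+h)=w_hG(w_h).
\end{equation}

Let $m<d$ be the least integer $m\ge0$ with $\sum u_jj^m\ne0$. The integral
$\int_{j-1}^jy^m\,dy$ is a monic polynomial of degree $m$ in $j$. Hence the
coefficient of $w^m$ in the Taylor series of $G$ at $0$ is
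$(-1)^m\Om^{-m-1}\sum u_jj^m$. The last sum is a nonzero integer, so
Cauchy's inequality yields
\begin{equation}\label{Gmin}
\max_{|w|=1/4}|G(w)|\ge(4\Om)^{-d}\ge e^{-d\ell}.
\end{equation}

For $0\le x\le 1$, the function $w\mapsto1/(1+wx)$ differs from its
Lagrange interpolation polynomial at the points $w_h$ by
\[
\frac1{1+wx}\prod_{h=0}^{M-1}\frac{(w_h-w)x}{1+w_hx}.
\]
When $|w|=\frac14$, each factor of the product has modulus at most
$(w_h+\frac14)/(1+w_h)\le\frac58$. On the same circle, each of the $M$
Lagrange basis polynomials has modulus at most $(5\Om)^M\le e^{3d\ell^2}$.
Multiplying by $\Phi(x)$ and integrating, we obtain
\[
\max_{|w|=1/4}|G(w)|\le Me^{3d\ell^2}\max_h|G(w_h)|
+\frac43\Big(\frac58\Big)^M .
\]
Since $(5/8)^M\le e^{-1.4d\ell}$, the last term is less than
$\frac12e^{-d\ell}$. Comparison with \eqref{Gmin} gives
$\max_h|G(w_h)|\ge4e^{-4d\ell^2}$, and we conclude by \eqref{diff}.
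\end{proof}

\subsection{A gain in both directions}

\begin{theorem}\label{thex}
Let $\nu\in\cM_\Om$ and let $E$ be a set of $J$ integers in $[1,\Om]$. There
is a nonzero $u\in\{-1,0,1\}^\Om$, supported on $E$, such that
\[
\sum_r\nu(r)e^{f_u(r)}>1+2e^{-T}
\qquad\text{and}\qquad
\sum_r\nu(r)e^{-f_u(r)}>1+2e^{-T}.
\]
\end{theorem}

\begin{proof}
Take $E'$ as in Lemma \ref{rank}. The numbers
\[
\sum_r\nu(r)\log\frac{r+j-1}{j}\qquad(j\in E')
\]
lie in $[0,\ell]$, so their subset sums lie in $[0,J\ell]$. There are at
least $2^{3T/2}$ subsets of $E'$, and $2^{3/2}>e$. Hence two distinct
subsets have sums differing by at most $e^{-T}$. Let $u$ be the difference
of their indicator vectors. Then $u$ is nonzero, hence not balanced, and
the mean $\bar f=\sum_r\nu(r)f_u(r)$ satisfies $|\bar f|\le e^{-T}$.

Let $r_0$ be as in \eqref{numin}. By Lemma \ref{osc}, some integer
$r_1\in[r_0,r_0+M]$ satisfies $|f_u(r_1)-\bar f|\ge e^{-4d\ell^2}$. For
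every real $y$ we have $e^y\ge1+y+\frac13\min(y^2,1)$. Therefore, for either
sign,
\[
\sum_r\nu(r)e^{\pm f_u(r)}
\ge e^{\pm\bar f}\Big(1+\frac{\nu(r_1)}3e^{-8d\ell^2}\Big)
\ge(1-e^{-T})(1+e^{-9d\ell^2}).
\]
As $9d\ell^2=0.9\,T$, this exceeds $1+2e^{-T}$.
\end{proof}

\begin{remark}
Producing an exchange from two subsets with the same sum is a standard
device in integer programming; see \cite{ES}. Here the sums are only
approximately equal, and Lemmas \ref{rank} and \ref{osc} ensure that the
gain from convexity exceeds the error.
\end{remark}

\section{Properties of $K$-champion numbers}

The value $K(n)$ depends only on the multiset of exponents of $n$. A
champion therefore has the form
\begin{equation}\label{form}
N=p_1^{\al_1}\cdots p_k^{\al_k},\qquad\al_1\ge\dots\ge\al_k\ge0 .
\end{equation}

\subsection{Stable exponent vectors}

\begin{definition}\label{defstable}
Let $\nu\in\cM_\Om$ and $1\le k\le\Om$. Let $\ual=(\al_1,\dots,\al_k)$ be
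an integer vector with $\Om\ge\al_1\ge\dots\ge\al_k\ge0$, and put
$n=\prod p_i^{\al_i}$. We call $\ual$ \emph{$\nu$-stable} if
\[
\sum_r\nu(r)\frac{\tau_r(n')}{\tau_r(n)}\le1+2e^{-T}
\]
for every integer $n'=n\prod_{i\le k}p_i^{e_i}<n$ such that
$e_i\in\{-1,0,1\}$ and at most $J$ of the $e_i$ are nonzero.
\end{definition}

\begin{lemma}\label{champstable}
\mbox{}
\begin{enumerate}
\item If $N$ is a champion with $\Om(N)=\Om$, its exponent vector, completed
with zeros to length $\Om$, is $\nu$-stable for some $\nu\in\cM_\Om$.
\item Every initial segment of a $\nu$-stable vector is $\nu$-stable.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $\nu$ satisfying \eqref{munu} for $n=N$. If $n'<N$ then
$K(n')\le K(N)$, and by \eqref{ratio} the sum in Definition
\ref{defstable} is at most $(1-e^{-T})^{-1}\le1+2e^{-T}$. The second
assertion follows from the multiplicativity of $\tau_r$.
\end{proof}

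A family of sets \emph{shatters} a set $B$ if every subset of $B$ is the
intersection of $B$ with a member of the family. We shall use the
following result of Sauer \cite{Sauer} and Shelah \cite{Shelah}.

\begin{lemma}\label{sauer}
A family of subsets of a set with $m$ elements which shatters no set of
$J$ elements has at most $\sum_{s<J}\binom ms$ members.
\end{lemma}

\begin{theorem}\label{thstable}
For $\nu\in\cM_\Om$ and $1\le k\le\Om$, there are at most $\Om^{2J}$
$\nu$-stable vectors of length $k$.
\end{theorem}

\begin{proof}
Represent $\ual$ by its diagram
\[
S(\ual)=\{(i,j):1\le i\le k,\ 1\le j\le\al_i\}\subset\{1,\dots,\Om\}^2 .
\]
By Lemma \ref{sauer}, it is enough to show that the diagrams of the
$\nu$-stable vectors shatter no set of $J$ points. Suppose that they
shatter such a set $B$.

A diagram containing $(i,j)$ contains every $(i',j')$ with $i'\le i$ and
$j'\le j$. Hence the points of $B$ have distinct first coordinates and
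distinct second coordinates. Apply Theorem \ref{thex} to the set $E$ of
second coordinates. The rational number
\[
x=\prod_{(i,j)\in B}p_i^{u_j}
\]
is different from $1$. The conclusion of Theorem \ref{thex} is unchanged
when $u$ is replaced by $-u$, so we may assume $x<1$.

Choose a $\nu$-stable $\ual$ with
$S(\ual)\cap B=\{(i,j)\in B:u_j=-1\}$, and put $n=\prod p_i^{\al_i}$. Then
$nx$ is an integer smaller than $n$. Let $(i,j)\in B$. If $u_j=1$, then
$\al_i+1\le j$, and multiplication by $p_i$ multiplies $\tau_r$ by
\[
1+\frac{r-1}{\al_i+1}\ge1+\frac{r-1}{j}.
\]
If $u_j=-1$, then $\al_i\ge j$, and division by $p_i$ divides $\tau_r$ by
\[
1+\frac{r-1}{\al_i}\le1+\frac{r-1}{j}.
\]
Thus $\tau_r(nx)/\tau_r(n)\ge e^{f_u(r)}$ for every $r\ge1$. By Theorem
\ref{thex}, this contradicts the stability of $\ual$.
\end{proof}

\subsection{The ratio of consecutive champions}

Here we use Theorem 5 of \cite{DHN}. It states that there is a constant
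$a=1.100\dots$ such that, as the champion $N$ tends to infinity, the
exponent $v_p$ of a prime $p\mid N$ satisfies, uniformly in $p$,
\begin{equation}\label{expo}
v_p=\frac{a\log N}{p^\rho-1}+O\big((\log N)^\delta\big),
\end{equation}
with $\delta$ as in \eqref{old}. We also use the estimate
$\omega(N)\asymp(\log N)^{1/\rho}/\log\log N$ of \cite[Th.~4]{DHN}.

Let $N$ be a large champion, and put
\[
L=\log N,\qquad z=\big\lceil e^{\sqrt{\log L}}\big\rceil,\qquad
\eta=z^9/L .
\]
All primes $p\le2z$ divide $N$. Since $\rho<2$, \eqref{expo} gives
$v_p\ge L/z^2$ for these primes. Let $\Gamma$ be the multiplicative group
that they generate, and define a homomorphism $\varphi:\Gamma\to\mathbb R$ by
\[
\varphi(p)=\sum_{r\ge1}\mu_N(r)\log\Big(1+\frac{r-1}{v_p}\Big).
\]
By Lemma \ref{conc}, at least half of the mass of $\mu_N$ lies where
$r-1\ge\Om(N)/2\ge v_2/2$. Hence
\begin{equation}\label{phi2}
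\varphi(2)\ge\tfrac12\log\tfrac32>\tfrac15 .
\end{equation}

\begin{lemma}\label{linear}
If $x\in\Gamma$ and $\|x\|\le3z^3$, then $Nx$ is an integer and
$K(Nx)\ge K(N)e^{\varphi(x)-\eta}$. If moreover $x\le1$, then
$\varphi(x)\le\eta$.
\end{lemma}

\begin{proof}
Write $x=\prod p^{e_p}$. We have $|e_p|\le v_p/2$, so $Nx$ is an integer.
By \eqref{tau}, the prime $p$ contributes to $\log(\tau_r(Nx)/\tau_r(N))$ a
sum of $|e_p|$ terms $\operatorname{sgn}(e_p)\log(1+(r-1)/j)$, with
$|j-v_p|\le|e_p|$. Replacing $j$ by $v_p$ changes each term by at most
$|\log(j/v_p)|\le2|e_p|/v_p$. For every $r$, the total change is at most
$2\|x\|^2z^2/L\le\eta$. The first assertion now follows from \eqref{ratio}
and Jensen's inequality. The second holds because $N$ is a champion.
\end{proof}

\begin{theorem}\label{thgap}
If $N$ is a sufficiently large $K$-champion and $N'$ is the next one, then
\[
\log\frac{N'}{N}\le\frac{e^{15\sqrt{\log\log N}}}{\log N}.
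\]
\end{theorem}

\begin{proof}
Put $\gamma_0=\log2$. For $1\le i\le2\sqrt{\log L}$, consider the finite
difference
\[
\gamma_i=\sum_{t=0}^i(-1)^{t-1}\binom it\log(z+t)
=\int_{[0,1]^i}\frac{(i-1)!\,dt_1\cdots dt_i}{(z+t_1+\dots+t_i)^i}.
\]
As $i^2=o(z)$, we have $\gamma_i\sim(i-1)!\,z^{-i}$ uniformly. Hence
$1\le\gamma_{i-1}/\gamma_i\le2z$, and the last $\gamma_i$ is $L^{-2+o(1)}$.
So there is an index $s$ with
\[
z^{13}/L\le\gamma_s\le2z^{14}/L .
\]
The numbers $x_i=e^{\gamma_i}$ belong to $\Gamma$, and
$\|x_i\|\le2^i\log(2z)/\log2\le z^2$.

Put $b_i=\lceil\gamma_{i-1}/\gamma_i\rceil\le2z$. Lemma \ref{linear},
applied to $x_{i-1}x_i^{-b_i}\le1$, gives
\[
\varphi(x_{i-1})\le b_i\varphi(x_i)+\eta\qquad(1\le i\le s).
\]
Suppose that $\varphi(x_s)\le\eta$. Since
$b_i+1\le3\gamma_{i-1}/\gamma_i$, descending induction gives
$\varphi(x_i)\le3^{s-i}\eta\gamma_i/\gamma_s$. Taking $i=0$ and using
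$3^s\le z^3$, we find $\varphi(2)\le1/z$, contrary to \eqref{phi2}.

Thus $\varphi(x_s)>\eta$, and $K(Nx_s)>K(N)$ by Lemma \ref{linear}. It
follows that $N'\le Nx_s$, so that
$\log(N'/N)\le2z^{14}/L\le e^{15\sqrt{\log L}}/L$.
\end{proof}

\subsection{Estimation of $Q(X)$}

\begin{theorem}\label{thQ}
\mbox{}
\begin{enumerate}
\item For large $X$ we have $Q(X)\ge(\log X)^2e^{-16\sqrt{\log\log X}}$.
\item As $X\to\infty$ we have $\log Q(X)=O((\log\log X)^{11})$.
\end{enumerate}
\end{theorem}

\paragraph{Proof of 1}
By Theorem \ref{thgap} there is a champion in $[\sqrt X,2\sqrt X]$.
Moreover, passing from a champion in $[\sqrt X,X]$ to the next increases
the logarithm by at most $2e^{15\sqrt{\log\log X}}/\log X$. These steps
must cover a length of at least $\frac12\log X-\log2$, which gives the bound.

\paragraph{Proof of 2}
A champion $N\le X$ has $\Om(N)\le\log X/\log2$. By \eqref{form}, only
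finitely many champions have $\Om(N)$ below a given constant. For each
large $\Om$, Lemma \ref{champstable} and Theorem \ref{thstable} show that
the number of champions with $\Om(N)=\Om$ is at most
\[
|\cM_\Om|\,\Om^{2J}=\exp\big(O(\ell^{11})+O(\ell^7)\big).
\]
It remains to sum over $\Om$. \hfill$\Box$

\begin{remark}
The upper bound persists if ties are allowed, that is, for the integers $n$
with $K(m)\le K(n)$ for all $m\le n$. This is in contrast with $\tau_2$,
for which Nicolas \cite{Ni79} showed that there are at least
$\exp((\log X)^c)$ such integers up to $X$, for some $c>0$.

The proof of Lemma \ref{champstable} allows ties, so we need only check
that a large such $n$ has the form \eqref{form}. Let $N\le n<N'$ with $N$,
$N'$ consecutive champions, so that $K(n)=K(N)$. Theorems 2 and 4 of
\cite{DHN} give $K(n)\ll n^\rho\pi^{-\omega(n)/2}$ and
$\log K(N)\ge\rho\log N-O((\log N)^{1/\rho})$. Hence
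$\omega(n)\ll(\log N)^{1/\rho}$ and $p_{\omega(n)}\le(\log N)^{0.6}$. If $n$
does not have the form \eqref{form}, there are primes $p<q$, with
$p\le p_{\omega(n)}$, such that $q$ has the larger exponent in $n$.
Interchanging the two exponents gives $m\le np/q$ with $K(m)=K(N)$. Then
$m\ge N$ and $N'/N>1+(\log N)^{-0.6}$, contradicting Theorem \ref{thgap}.
\end{remark}

\subsection{Tabulating the champions}

The table in \cite{DHN} was obtained by running through all integers of
the form \eqref{form} up to $X$. There are $\exp((\log X)^{1/2+o(1)})$ of
these. Stability allows the search to be pruned.

\begin{theorem}\label{thalg}
The $K$-champions up to $X$, and hence $\max_{n\le X}K(n)$, can be computed
deterministically in $\exp(O((\log\log X)^{11}))$ bit operations.
\end{theorem}

\begin{proof}
For each large $\Om\le\log X/\log2$, compute $\cM_\Om$. For each
$\nu\in\cM_\Om$, list the $\nu$-stable vectors of length $k=1,2,\dots,\Om$
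in turn. By Lemma \ref{champstable}, those of length $k+1$ are found by
appending an entry to those of length $k$ and testing stability. A test
involves at most $(2\Om+1)^J$ inequalities between rational numbers of
$\Om^{O(1)}$ bits. By Theorem \ref{thstable}, no list has more than
$\Om^{2J}$ members.

Keep the resulting integers $n\le X$, and add the finitely many integers
$n\le X$ of the form \eqref{form} for which $\Om(n)$ is small. This list
contains every champion up to $X$. For each of its members $n\ge2$, compute
$K(n)$ in time $(\log X)^{O(1)}$ from \eqref{tau} and MacMahon's
inclusion--exclusion formula (cf.\ \cite[\S1]{DHN})
\[
K(n)=\sum_{j=1}^{\Om(n)}\sum_{i=0}^{j-1}(-1)^i\binom ji\tau_{j-i}(n).
\]
Finally, sort the list and retain its records. These are exactly the
champions, since any other integer $n$ is preceded by a champion $N$ with
$K(N)\ge K(n)$.
\end{proof}

\subsection{Open problems}

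\begin{enumerate}
\item Is $Q(X)$ bounded by a power of $\log X$? We expect that
$Q(X)=(\log X)^{2+o(1)}$, but have proved only the lower bound.
\item Does the upper bound of Theorem \ref{thQ} hold for the number of
ordered factorizations into primes studied in \cite{HN}? That function is
$\Om(n)!$ times a multiplicative function. An exchange which preserves
$\Om(n)$ then gains nothing from convexity, so Theorem \ref{thex} has no
direct analogue.
\end{enumerate}

\end{document}
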